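\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Near}{\mathtt{Near}}
\newcommand{\Far}{\mathtt{Far}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[The planar directional dichotomy]{A short proof of the dichotomy
for planar directional maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximal operator $D_\Omega$ averages a function on $\R^2$ over
segments with slopes in a set $\Omega\subseteq\R$. A dichotomy proposed
by Bateman, and proved in corrected form by Kroc, Lee and Pramanik, says
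that either $\Omega$ is admissible lacunary of finite order and
$D_\Omega$ is bounded on $L^p$ for all $1<p<\infty$, or $\Omega$ admits
Kakeya-type sets and $D_\Omega$ is bounded for no such $p$.

We give a short proof of the whole theorem. Slopes are assigned to lines
by randomly shifted stripes. The probability that a point is covered then
obeys, up to a small error, the recursion $q\mapsto q-xq^2/4$, and both
measure estimates for the Kakeya-type set follow from it. No splitting
numbers, pruning, percolation theorems or counts of intersecting tubes
are used.
\end{abstract}

\maketitle

\section{Introduction}

How large a maximal average can be depends on how much the averaging sets
can overlap. For segments and rectangles in the plane, this is decided by
the directions that they are allowed to take. For a set of slopes
$\Omega\subseteq\R$ and a Borel function $f$ on $\R^2$, put
\begin{align*}
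D_\Omega f(z)&=\sup_{\omega\in\Omega}\,\sup_{h>0}\frac1{2h}
   \int_{-h}^h|f(z+t(1,\omega))|\,dt,\\
M_\Omega f(z)&=\sup_R\frac1{|R|}\int_R|f(z+w)|\,dw,
\end{align*}
where $R$ runs over the rectangles centred at $0$ whose long side has
slope in $\Omega$. The two operators are related through the
Hardy--Littlewood maximal operator over discs by the standard inequality
\begin{equation}\label{eq:DM}
M_\Omega f\le\pi\,M_{\mathrm{HL}}D_\Omega f,
\end{equation}
which is checked in Appendix \ref{app}.

\subsection{The problem}
A single slope gives a bounded operator, and an interval of slopes does
not, because of Besicovitch's construction. The question is where the
change occurs.
\begin{quote}
\emph{Which sets $\Omega$ make $D_\Omega$ and $M_\Omega$ bounded on
$L^p(\R^2)$?}
\end{quote}
The answer involves lacunarity. The model set of order one is
$\{2^{-j}:j\ge1\}$, and one gets a set of order $N$ by putting a set of
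order $N-1$ into each gap of such a sequence. Sets that cannot be covered
by finitely many of these are called sublacunary.

\subsection{Earlier work and the main theorem}
The literature contains results of two kinds.
\begin{enumerate}
\item[A.] \emph{Boundedness} for all $p>1$ was proved for lacunary
sequences by Nagel, Stein and Wainger \cite{NSW}, and for sets of finite
order by Sj\"ogren and Sj\"olin \cite{SS}; see also \cite{Al,PR}.
\item[B.] \emph{Unboundedness} for all $p<\infty$ was proved for the
middle-thirds Cantor set by Bateman and Katz \cite{BK}, using a random
Kakeya-type set.
\end{enumerate}
Bateman \cite{Ba} proposed that every slope set behaves in one of these
two ways, and introduced the splitting number of the dyadic tree of
$\Omega$ to tell them apart. Hagelstein, Radillo-Murguia and Stokolos
\cite{HRS1,HRS2} found a gap in his argument and repaired it under a
separation hypothesis, which some sublacunary sets fail. Kroc, Lee and
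Pramanik then proved the following statement \cite[Theorem 1.1]{KLP}.

\begin{theorem}\label{thm:main}
For $\Omega\subseteq\R$ and $1<p<\infty$, these conditions are
equivalent.
\begin{enumerate}
\item\label{c1} $\Omega$ admits Kakeya-type sets
(Definition \ref{def:kakeya}).
\item\label{c2} $D_\Omega$ and $M_\Omega$ are unbounded on $L^p(\R^2)$.
\item\label{c3} $\Omega$ is sublacunary (Definition \ref{def:adm}).
\end{enumerate}
When they fail, both operators are bounded on $L^p(\R^2)$.
\end{theorem}

Our purpose is a simpler proof of this theorem, with the definitions of
\cite{KLP} unchanged.

A very recent preprint on convex bases \cite{CB} includes a deterministic
proof of the dichotomy in terms of the splitting number. To reach
condition \eqref{c3} by that route one must also compare splitting number
with lacunarity, as in \cite[Chapter 5]{KLP}. The proof below works with
lacunarity directly. Only excerpts of \cite{CB} were available to the
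present author, who therefore cannot compare the two constructions in
detail or rule out some overlap.

\subsection{Main simplifications}
The implication \eqref{c3}$\implies$\eqref{c1} occupies Chapters 4--13 of
\cite{KLP}. Here it rests on two short inductions, Propositions
\ref{prop:cantor} and \ref{prop:cover}. Three changes make this possible.

\subsubsection*{Separation without a grid}
We show directly that a sublacunary set contains finite Cantor sets of
any depth, whose pieces are as small as we like compared with the
distances between them. This replaces the $M$-adic tree, its splitting
number and its pruning.

\subsubsection*{Independent stripes}
Each branching of the Cantor set gets its own randomly shifted pattern of
stripes on the $y$-axis. Different patterns need not be nested, so there
are no scales to reconcile.

\subsubsection*{One recursion for both estimates}
In \cite{BK,Ba,KLP}, the lower bound near the $y$-axis comes from
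counting intersections of tubes, and the upper bound away from it comes
from Lyons' theorem on percolation. We compute the covering probability
up to a small error, and read off both bounds.

\subsection{Borrowed ideas}
Assigning slopes at random, and comparing a measure $(\log n)/n$ with a
measure $1/n$, is the strategy of Bateman and Katz \cite{BK,Ba}. Matching
the scale on the $y$-axis to the Euclidean distance between slopes is the
role of the fundamental heights of \cite{KP,KLP}. The point $\alpha$ in
Section \ref{sec:cantor} is a Euclidean substitute for Bateman's ray of
maximal splitting number. Random shifts are a familiar way to avoid the
boundaries of a grid; see \cite{NTV}. Our recursion is the classical one
for the survival of a critical branching process, and a related use of
critical percolation for projections appears in \cite{PS}.

Sections \ref{sec:kakeya} and \ref{sec:positive} are included for
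completeness and claim no new ideas. The latter is the argument of
\cite{NSW}, with the bootstrap of Christ presented in \cite{Ca}, much as
in \cite{Al,PR}. Its interpolation step is done by a pointwise splitting.

\subsection{Plan of the proof}
Section \ref{sec:kakeya} proves \eqref{c1}$\implies$\eqref{c2}. Section
\ref{sec:lac} defines lacunarity and reduces the other implications to
bounded $\Omega$. Sections \ref{sec:cantor} and \ref{sec:random} prove
\eqref{c3}$\implies$\eqref{c1} using only basic measure theory. Section
\ref{sec:positive} shows that both operators are bounded when \eqref{c3}
fails, which closes the cycle. It quotes three classical results: the
Hardy--Littlewood maximal theorem, Khintchine's inequality and the
Marcinkiewicz multiplier theorem.

\section{Kakeya-type sets force unboundedness}\label{sec:kakeya}

For a rectangle $R$, let $A_0R$ be the result of stretching $R$ about its
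centre by the factor $A_0$ in the long direction only.

\begin{definition}\label{def:kakeya}
The set $\Omega$ \emph{admits Kakeya-type sets} if there are $A_0>1$,
numbers $\delta_n\searrow0$ in $(0,1)$, and families $\mathcal R_n$ of
rectangles with length at least $1$, width at most $\delta_n$ and long
side of slope in $\Omega$, such that
\[
\frac{|E_n^*|}{|E_n|}\to\infty,\qquad\text{where}\quad
E_n=\bigcup_{R\in\mathcal R_n}R,\quad
E_n^*=\bigcup_{R\in\mathcal R_n}A_0R.
\]
\end{definition}

\begin{lemma}
In Theorem \ref{thm:main}, condition \eqref{c1} implies condition
\eqref{c2}.
\end{lemma}

\begin{proof}
Let $R\in\mathcal R_n$ have length $\ell$ and width $w$, and let
$z\in A_0R$. The segment of length $2A_0\ell$ centred at $z$ and parallel
to the long side of $R$ meets $R$ in length $\ell$. The
$2A_0\ell\times2w$ rectangle with this segment as axis contains $R$.
Hence $D_\Omega1_{E_n}$ and $M_\Omega1_{E_n}$ are at least $1/(4A_0)$ on
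$E_n^*$. Both operator norms are therefore at least
$(4A_0)^{-1}(|E_n^*|/|E_n|)^{1/p}$ for every $n$.
\end{proof}

\section{Lacunary and sublacunary slope sets}\label{sec:lac}

\subsection{Definitions}
A monotone sequence $A=(a_j)_{j\ge1}$ with limit $\alpha\in\R$ is
\emph{$\lambda$-lacunary}, where $0<\lambda<1$, if
$|a_{j+1}-\alpha|\le\lambda|a_j-\alpha|$ for all $j$. Its \emph{gaps} are
the intervals $[a,b)$ with $a<b$ neighbouring elements of $A$.

\begin{definition}
The class $\Lambda(0,\lambda)$ consists of the subsets of $\R$ with at
most one point. For $N\ge1$, a set $U$ is in $\Lambda(N,\lambda)$ if some
monotone $\lambda$-lacunary sequence $A$ satisfies
$U\subseteq[\inf A,\sup A]$ and $U\cap I\in\Lambda(N-1,\lambda)$ for
every gap $I$ of $A$. Such an $A$ is a \emph{special sequence} for $U$.
\end{definition}

\begin{definition}\label{def:adm}
A bounded set is \emph{admissible lacunary of finite order} if, for some
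$N$ and $\lambda$, finitely many members of $\Lambda(N,\lambda)$ cover
it. For an unbounded slope set, split its directions among the four
sectors $[k\pi/4,(k+1)\pi/4]$, $0\le k\le3$, and rotate each sector onto
$[0,\pi/4]$. The requirement is then that the four resulting slope sets
in $[0,1]$ be admissible lacunary of finite order. All other sets are
\emph{sublacunary}.
\end{definition}

Rotations preserve operator norms and Kakeya-type families. The maximal
operators of an unbounded set are bounded if those of its four pieces
are, and the set admits Kakeya-type sets if one piece does. So
\emph{from now on we may assume that $\Omega$ is bounded}.

\subsection{The $L^p$ bound for $\Lambda(N,\lambda)$}

\begin{theorem}\label{thm:bounded}
If $1<p<\infty$ and $U\in\Lambda(N,\lambda)$, then
$\|D_U\|_{p\to p}\le C(p,N,\lambda)$.
\end{theorem}

The proof is in Section \ref{sec:positive}. Summing over a finite cover
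and using \eqref{eq:DM}, we see from it that $D_\Omega$ and $M_\Omega$
are bounded whenever \eqref{c3} fails.

\section{Sublacunary sets contain thin Cantor sets}\label{sec:cantor}

\begin{definition}
Let $0<\eta<1$. An \emph{$\eta$-Cantor set of depth $0$} is a one-point
subset of $\R$. An \emph{$\eta$-Cantor set of depth $n+1$} is a union
$T_0\cup T_1$ of two $\eta$-Cantor sets of depth $n$ such that
\begin{equation}\label{eq:sep}
\max(\diam T_0,\diam T_1)<\eta\,\dist(T_0,T_1).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:cantor}
Fix an integer $m\ge2+2/\eta$. A bounded set $\Omega$ that contains no
$\eta$-Cantor set of depth $n+1$ is a union of $(2m)^n$ members of
$\Lambda(n,\frac12)$, some of which may be empty. In particular, a
bounded sublacunary set contains $\eta$-Cantor sets of every depth, for
every $\eta$.
\end{proposition}

\begin{proof}
We use induction on $n$. Any two distinct points form an $\eta$-Cantor
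set of depth $1$, which settles the case $n=0$. Let $n\ge1$.

\smallskip
\emph{Step 1: The limit point.} We find $\alpha\in\R$ with the following
property.
\begin{quote}
$(*)$ If $J$ is an interval with $\dist(\alpha,J)\ge m|J|>0$, then
$\Omega\cap J$ contains no $\eta$-Cantor set of depth $n$.
\end{quote}
If $\Omega$ contains no $\eta$-Cantor set of depth $n$, any $\alpha$ will
do. Otherwise let $d\ge0$ be the infimum of the diameters of such subsets
of $\Omega$, and take a sequence $T^k$ of them with $\diam T^k\to d$.
After passing to a subsequence, $\min T^k$ converges; let $\alpha$ be its
limit.

Suppose that $J$ is as in $(*)$ and that $S\subseteq\Omega\cap J$ is an
$\eta$-Cantor set of depth $n$. Then $d\le\diam S\le|J|$. So for large
$k$, the set $T^k$ has diameter less than $2|J|$ and lies within $2|J|$
of $\alpha$. It follows that
\[
\eta\,\dist(S,T^k)\ge\eta(m-2)|J|\ge2|J|>\max(\diam S,\diam T^k).
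\]
Thus $S\cup T^k$ is an $\eta$-Cantor set of depth $n+1$, a contradiction.

\smallskip
\emph{Step 2: The cover.} Choose $L$ with
$\Omega\subseteq(\alpha-L,\alpha+L)$. The sequences
$A^\pm=(\alpha\pm2^{1-j}L)_{j\ge1}$ are monotone and
$\frac12$-lacunary, and their gaps cover $\Omega\setminus\{\alpha\}$.
Each gap $I$ has $\dist(\alpha,I)=|I|$. Cut it into $m$ equal intervals.
By $(*)$, the induction hypothesis applies to the part of $\Omega$ in
each of them, so
\[
\Omega\cap I=\bigcup_{r=1}^{m(2m)^{n-1}}U_{I,r},\qquad
U_{I,r}\in\Lambda(n-1,\tfrac12).
\]
Let $U_r^\pm$ be the union of $\Omega\cap\{\alpha\}$ and the sets
$U_{I,r}$ over all gaps $I$ of $A^\pm$. Then
$U_r^\pm\in\Lambda(n,\frac12)$, with special sequence $A^\pm$, and these
$(2m)^n$ sets have union $\Omega$.
\end{proof}

\noindent\emph{Remark.} The separation condition of \cite{HRS1} compares
the distance between two clusters with the length of their smallest
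common dyadic interval. Condition \eqref{eq:sep} refers to no grid, so
their examples do not conflict with Proposition \ref{prop:cantor}.

\section{Kakeya-type sets from randomly shifted stripes}
\label{sec:random}

\subsection{The probability of covering a point}
Given $\sigma:\R\to\R$, draw the line of slope $\sigma(u)$ through each
point $(0,u)$, and let
\[
K_\sigma=\{(x,u+x\sigma(u)):x,u\in\R\}
\]
be the union of these lines. We call $\sigma$ a \emph{step function} if
every bounded interval splits into finitely many intervals on which
$\sigma$ is constant. For $0\le x\le2$, define $q_n=q_n(x)\in(0,1]$ by
\[
q_0=1,\qquad q_{n+1}=q_n-\frac x4\,q_n^2.
\]
The difference $1/q_{n+1}-1/q_n=x/(4-xq_n)$ lies between $x/4$ and $x/2$.
Hence
\begin{equation}\label{eq:q}
\frac1{1+nx/2}\le q_n(x)\le\frac1{1+nx/4}.
\end{equation}

\begin{proposition}\label{prop:cover}
For every $\eta$-Cantor set $T$ of depth $n$ there is a random step
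function $\sigma:\R\to T$ such that
\[
\bigl|\PP\bigl((x,y)\in K_\sigma\bigr)-q_n(x)\bigr|\le4n\eta
\qquad\text{for all }0\le x\le2,\ y\in\R.
\]
\end{proposition}

The value $\sigma(u)$ will be a Borel function of $u$ and finitely many
uniform random variables. As $(x,y)\in K_\sigma$ means that
$\sigma(y-x\omega)=\omega$ for some $\omega\in T$, this event is jointly
measurable and Fubini's theorem applies.

\subsection{Proof of \eqref{c3}$\implies$\eqref{c1}, assuming
Proposition \ref{prop:cover}}
Let $\Omega\subseteq[-B,B]$ be sublacunary. Fix $n\ge11$ and put
$\eta=1/(4n^2)$. Proposition \ref{prop:cantor} gives an $\eta$-Cantor set
$T\subseteq\Omega$ of depth $n$. Take $\sigma$ from Proposition
\ref{prop:cover}, in which the error is now at most $1/n$, and set
\begin{align*}
\Near&=\{(x,u+x\sigma(u)):0<x<1,\ |u|\le2B\},\\
\Far&=\{(x,u+x\sigma(u)):1<x<2,\ |u|\le2B\}.
\end{align*}
Since $|\sigma|\le B$,
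\[
\Near\supseteq K_\sigma\cap\bigl((0,1)\times[-B,B]\bigr),\qquad
\Far\subseteq K_\sigma\cap\bigl((1,2)\times[-4B,4B]\bigr).
\]
Fubini's theorem and \eqref{eq:q} now give
\begin{align*}
\mathbb E|\Near|&\ge2B\int_0^1\Bigl(\frac1{1+nx/2}-\frac1n\Bigr)dx
 =2B\,\frac{2\log(1+n/2)-1}{n}\ge\frac{2B\log n}n,\\
\mathbb E|\Far|&\le8B\Bigl(\frac4n+\frac1n\Bigr)=\frac{40B}n.
\end{align*}
So we can fix an outcome $\sigma$ for which
$|\Near|\ge\frac1{20}(\log n)|\Far|$.

It remains to pass to rectangles. The set $\Far$ is a finite union of
parallelograms and segments, has positive measure, and has the same
measure as its closure. Hence its $\delta_n$-neighbourhood has measure at
most $2|\Far|$ once $\delta_n\in(0,1)$ is small enough, and we may
arrange that $\delta_n\searrow0$. For $|u|\le2B$, let $R_u$ be the open
rectangle of width $\delta_n$ whose long axis is
$\{(x,u+x\sigma(u)):1<x<2\}$. It has length at least $1$ and slope in
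$\Omega$, and it lies in that neighbourhood. The axis of $3R_u$ extends
over $0<x<3$, so the rectangles $3R_u$ cover $\Near$. With $A_0=3$ and
$\mathcal R_n=\{R_u:|u|\le2B\}$ we obtain
\[
\frac{|E_n^*|}{|E_n|}\ge\frac{|\Near|}{2|\Far|}\ge\frac{\log n}{40}
\longrightarrow\infty.
\]
Thus $\Omega$ admits Kakeya-type sets. \qed

\smallskip
\noindent\emph{Remark.} The families can be made finite at the cost of a
factor $2$, since finitely many of the open sets $3R_u$ cover a compact
subset of $\Near$ with at least half its measure.

\subsection{Proof of Proposition \ref{prop:cover}}
We use induction on the depth. At depth $0$ the function $\sigma$ is
constant and $K_\sigma=\R^2$, in agreement with $q_0=1$. Let
$T=T_0\cup T_1$ have depth $n+1$, and let $\sigma_0,\sigma_1$ be
independent random step functions given by the induction hypothesis for
$T_0,T_1$.

\smallskip
\emph{Step 1: The construction.} Pick $\omega_i\in T_i$ and put
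$d=|\omega_1-\omega_0|>0$. By \eqref{eq:sep}, every point of $T_i$ is
within $\eta d$ of $\omega_i$. Let $\theta$ be uniform on $[0,2)$ and
independent of $(\sigma_0,\sigma_1)$. Define
\[
\chi(u)=\Bigl\lfloor\frac u{2d}+\theta\Bigr\rfloor\bmod2,
\qquad\sigma(u)=\sigma_{\chi(u)}(u).
\]
That is, we cut the axis into randomly shifted stripes of length $2d$ and
use $\sigma_0$ and $\sigma_1$ on alternate stripes. Since
$u/(2d)+\theta$ is uniform modulo $2$, each $\chi(u)$ is uniform on
$\{0,1\}$, and
\begin{equation}\label{eq:two}
\PP\bigl(\chi(u)=0,\ \chi(u')=1\bigr)=\frac{|u-u'|}{4d}
\qquad\text{if }|u-u'|\le2d.
\end{equation}

\emph{Step 2: Only two values of $\chi$ matter.} Fix $(x,y)$ with
$0\le x\le2$. Put $u_i=y-x\omega_i$, and consider the events
\[
H_i=\bigl\{\chi(u_i)=i\ \text{ and }\ (x,y)\in K_{\sigma_i}\bigr\},
\qquad i=0,1.
\]
The point $(x,y)$ lies in $K_\sigma$ exactly when there are $i$ and $u$
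with $\chi(u)=i$ and $y=u+x\sigma_i(u)$. The second equation forces
\[
|u-u_i|=x|\sigma_i(u)-\omega_i|\le2\eta d.
\]
It therefore forces $\chi(u)=\chi(u_i)$, unless an endpoint of a stripe
lies within $2\eta d$ of $u_i$. For each $i$, this exception has
probability at most $2\eta$. Outside the two exceptional events,
$(x,y)\in K_\sigma$ if and only if $H_0\cup H_1$ occurs. Thus
\begin{equation}\label{eq:error}
\bigl|\PP\bigl((x,y)\in K_\sigma\bigr)-\PP(H_0\cup H_1)\bigr|\le4\eta.
\end{equation}

\emph{Step 3: The recursion.} Let $p_i=\PP((x,y)\in K_{\sigma_i})$. As
$|u_0-u_1|=xd$, independence and \eqref{eq:two} give $\PP(H_i)=p_i/2$ and
$\PP(H_0\cap H_1)=xp_0p_1/4$. So
\[
\PP(H_0\cup H_1)=\Phi(p_0,p_1),\qquad\text{where}\quad
\Phi(s,t)=\frac{s+t}2-\frac x4\,st.
\]
Both partial derivatives of $\Phi$ lie in $[0,\frac12]$ on $[0,1]^2$, and
$\Phi(q_n,q_n)=q_{n+1}$. Therefore
\[
|\PP(H_0\cup H_1)-q_{n+1}|\le\max_i|p_i-q_n|\le4n\eta.
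\]
Adding \eqref{eq:error} completes the induction. \qed

\section{Maximal operators with lacunary slopes}\label{sec:positive}

\subsection{An almost orthogonality inequality}
Fix $1<p<\infty$, and write $\|\cdot\|$ for the operator norm on
$L^p(\R^2)$. The constants $C$ (absolute) and $C_p$ may change from line
to line. The shear $(x,y)\mapsto(x,y+\alpha x)$ shows that
$\|D_\Omega\|=\|D_{\Omega-\alpha}\|$. In particular, the one-dimensional
Hardy--Littlewood theorem gives $\|D_{\{\omega\}}\|\le C_p$ for every
$\omega$.

\begin{proposition}\label{prop:orth}
Let $F\subset\R$ be finite, let $\alpha\in\R$, and for $k\in\mathbb Z$
put $F_k=\{\omega\in F:2^k\le|\omega-\alpha|<2^{k+1}\}$. Then
\[
\|D_F\|\le C_p\Bigl(1+\max_k\|D_{F_k}\|\Bigr).
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:bounded}, assuming
Proposition \ref{prop:orth}}
The case $N=0$ was just noted. Let $N\ge1$, and let
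$U\in\Lambda(N,\lambda)$ have a special sequence $A$ with limit $\alpha$.
The points $\omega\in[\inf A,\sup A]$ with
$2^k\le|\omega-\alpha|<2^{k+1}$ form an interval. It contains at most
$1+\log_{1/\lambda}2$ terms of $A$, so it meets at most
$2+\log_{1/\lambda}2$ gaps. These gaps cover it, except possibly for the
point $\sup A$. By induction on $N$, every finite $F\subseteq U$
satisfies
\[
\|D_{F_k}\|\le(2+\log_{1/\lambda}2)\,C(p,N-1,\lambda)+C_p
\qquad\text{for all }k.
\]
Proposition \ref{prop:orth} then bounds $\|D_F\|$ in terms of
$p,N,\lambda$ alone. The set $U$ is countable, again by induction, so
monotone convergence gives the same bound for $\|D_U\|$. \qed

\subsection{Proof of Proposition \ref{prop:orth}}
We may take $\alpha=0$. Since $F$ is finite, $\|D_F\|<\infty$, and it is
enough to test $D_F$ on non-negative $f\in C_c^\infty(\R^2)$. Below, $k$
runs over the finitely many indices with $F_k\ne\emptyset$.

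\smallskip
\emph{Step 1: A square function.} Fix
$\zeta\in C_c^\infty(\R\setminus\{0\})$ with $\zeta(t)=1$ for
$\frac12\le|t|\le3$. Let $S_k$ be the operator with Fourier multiplier
$\zeta(2^{-k}\xi_1/\xi_2)$, and put $G=(\sum_k|S_kf|^2)^{1/2}$.

We use the Marcinkiewicz theorem \cite[Chapter IV, \S6]{St} in this form:
if $\mu$ is smooth off the coordinate axes and
$|(\xi_1\partial_1)^a(\xi_2\partial_2)^b\mu|\le1$ there for
$a,b\in\{0,1\}$, then $\mu$ is an $L^p$ multiplier of norm at most $C_p$.
On functions of $t=\xi_1/\xi_2$, the operators $\xi_1\partial_1$ and
$\xi_2\partial_2$ act as $\pm t\,d/dt$. The functions $\zeta(2^{-k}t)$
have boundedly overlapping supports. Hence $\|\sum_k\pm S_k\|\le C_p$ for
every choice of signs. Averaging over the signs, Khintchine's inequality
gives
\begin{equation}\label{eq:G}
\|G\|_p\le C_p\|f\|_p.
\end{equation}

\emph{Step 2: A pointwise bound.} Write
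$\widehat\psi(\tau)=\int\psi(t)e^{-it\tau}dt$. Fix Schwartz functions
$\varphi,\psi$ on $\R$ such that $\widehat\varphi=1$ on $[-2,2]$,
$\psi\ge1_{[-1,1]}$, and $\widehat\psi$ is supported in $[-1,1]$. For
example, take $\psi=(\widehat\beta)^2$, where $\beta\ge0$ is smooth, even
and supported in $[-\frac12,\frac12]$, with $\int\beta=2$. Given
$\omega\in F_k$ and $h>0$, define
\begin{align*}
\mathcal Ag(x,y)&=\int g(x-ht,\,y-h\omega t)\,\psi(t)\,dt,\\
\mathcal Pg(x,y)&=\int g(x,\,y-2^khs)\,\varphi(s)\,ds.
\end{align*}
The multiplier of $\mathcal A-\mathcal{AP}$ is
$\widehat\psi(h(\xi_1+\omega\xi_2))\,(1-\widehat\varphi(2^kh\xi_2))$.
Where it is non-zero we have $|\xi_1+\omega\xi_2|\le1/h$ and
$|\xi_2|\ge2^{1-k}/h$. There $|\xi_1/\xi_2+\omega|\le2^{k-1}$, and so
$\zeta(2^{-k}\xi_1/\xi_2)=1$. Thus
$(\mathcal A-\mathcal{AP})(f-S_kf)=0$, that is,
\begin{equation}\label{eq:split}
\mathcal Af=\mathcal{AP}(f-S_kf)+\mathcal AS_kf.
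\end{equation}

In one variable, convolution with any $L^1$-normalised dilate of
$(1+|t|)^{-2}$ is dominated by a constant times the Hardy--Littlewood
maximal function. Hence $|\mathcal Ag|\le CD_{F_k}g$. Moreover,
\[
\mathcal{AP}g(x,y)=\iint g(x-ht,\,y-2^khs)\,
 \psi(t)\,\varphi(s-2^{-k}\omega t)\,ds\,dt.
\]
As $|2^{-k}\omega|<2$, this kernel has modulus at most
$C(1+|t|)^{-2}(1+|s|)^{-2}$. So $|\mathcal{AP}g|\le CM_1M_2g$, where
$M_1$ and $M_2$ are the maximal operators in $x$ and in $y$.

The average of $f$ with parameters $\omega,h$ in the definition of $D_F$
is at most $\mathcal Af$, and the slope $0$ contributes at most
$M_1f\le M_1M_2f$. Therefore \eqref{eq:split} yields
\begin{equation}\label{eq:pointwise}
D_Ff\le CM_1M_2(f+G)+C\max_kD_{F_k}(S_kf).
\end{equation}

\emph{Step 3: Absorption.} Let $\varepsilon>0$. Put $g_k=G$ where
$|S_kf|>\varepsilon G$, and $g_k=0$ elsewhere. Then
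$|S_kf|\le\varepsilon G+g_k$, so
\[
\max_kD_{F_k}(S_kf)\le\varepsilon D_FG
 +\Bigl(\sum_k(D_{F_k}g_k)^p\Bigr)^{1/p}.
\]
At each point at most $\varepsilon^{-2}$ of the $g_k$ are non-zero, so
$\sum_k\|g_k\|_p^p\le\varepsilon^{-2}\|G\|_p^p$. Taking norms in
\eqref{eq:pointwise} and using \eqref{eq:G}, we get
\[
\|D_F\|\le C_p\Bigl(1+\varepsilon\|D_F\|
 +\varepsilon^{-2/p}\max_k\|D_{F_k}\|\Bigr).
\]
Choose $\varepsilon=1/(2C_p)$ and move the middle term to the left. This
proves the proposition, and with it Theorem \ref{thm:main}. \qed

\appendix
\section{From segments to rectangles}\label{app}

To prove \eqref{eq:DM}, take orthonormal coordinates in which a given
rectangle is $R=[-h,h]\times[-r,r]$, with $r\le h$ and the first axis of
slope in $\Omega$. For each $(v,w)$ in the square $Q=[-r,r]^2$,
\begin{align*}
\frac1{2h}\int_{-h}^h|f(z+(t,w))|\,dt
&\le\frac1{2h}\int_{-2h}^{2h}|f(z+(v+t,w))|\,dt\\
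&\le2D_\Omega f(z+(v,w)).
\end{align*}
Average over $(v,w)\in Q$. The left side becomes the mean of $|f|$ over
$z+R$. The right side becomes at most $\pi M_{\mathrm{HL}}D_\Omega f(z)$,
because the disc circumscribed about $Q$ has area $\frac\pi2|Q|$.

\begin{thebibliography}{99}

\bibitem{Al} A. Alfonseca, \emph{Strong type inequalities and an
almost-orthogonality principle for families of maximal operators along
directions in $\R^2$}, J. London Math. Soc. (2) \textbf{67} (2003),
208--218.

\bibitem{Ba} M. Bateman, \emph{Kakeya sets and directional maximal
operators in the plane}, Duke Math. J. \textbf{147} (2009), 55--77.

\bibitem{BK} M. Bateman and N. H. Katz, \emph{Kakeya sets in Cantor
directions}, Math. Res. Lett. \textbf{15} (2008), 73--81.

\bibitem{Ca} A. Carbery, \emph{Differentiation in lacunary directions and
an extension of the Marcinkiewicz multiplier theorem}, Ann. Inst. Fourier
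(Grenoble) \textbf{38} (1988), 157--168.

\bibitem{HRS1} P. Hagelstein, B. Radillo-Murguia and A. Stokolos,
\emph{Probabilistic construction of Kakeya-type sets in $\R^2$ associated
to separated sets of directions}, arXiv:2405.17674.

\bibitem{HRS2} P. Hagelstein, B. Radillo-Murguia and A. Stokolos,
\emph{Remarks on the construction of $K_\sigma$ sets associated to trees
not satisfying a separation condition}, arXiv:2409.12280.

\bibitem{KLP} E. Kroc, J. Lee and M. Pramanik, \emph{Directional maximal
operators in the plane}, arXiv:2608.23871.

\bibitem{KP} E. Kroc and M. Pramanik, \emph{Lacunarity, Kakeya-type sets
and directional maximal operators}, arXiv:1404.6241.

\bibitem{CB} \emph{Maximal operators over convex bases in the plane},
preprint, December 2026, arXiv:2612.28006.

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Differentiation
in lacunary directions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978),
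1060--1062.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem
on non-homogeneous spaces}, Acta Math. \textbf{190} (2003), 151--239.

\bibitem{PR} J. Parcet and K. M. Rogers, \emph{Directional maximal
operators and lacunarity in higher dimensions}, Amer. J. Math.
\textbf{137} (2015), 1535--1557.

\bibitem{PS} Y. Peres and B. Solomyak, \emph{How likely is Buffon's
needle to fall near a planar Cantor set?}, Pacific J. Math. \textbf{204}
(2002), 473--496.

\bibitem{SS} P. Sj\"ogren and P. Sj\"olin, \emph{Littlewood--Paley
decompositions and Fourier multipliers with singularities on certain
sets}, Ann. Inst. Fourier (Grenoble) \textbf{31} (1981), 157--175.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton University Press, 1970.

\end{thebibliography}
\end{document}
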